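\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\ugr}{\overline{\mathrm{gr}}}
\newcommand{\lgr}{\underline{\mathrm{gr}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{Existence of growth rates for unimodular random graphs and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

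\begin{abstract}
We prove that a non-amenable unimodular random graph has an exponential growth rate outside an invariant set of arbitrarily small density, provided that it has finite expected degree and positive first $\ell^2$-Betti number, or that it has bounded degrees and is hyperbolic or has nontrivial Floyd boundary. As consequences, the growth dichotomy of Ab\'ert, Fr\k{a}czyk and Hayes extends from trees to all hyperbolic graphs, and Ab\'ert's conjecture on the existence of volume growth holds for simply connected quarter-pinched manifolds of every dimension. The pinching constant is optimal.
\end{abstract}

Kaimanovich posed the following problem in 2011 (see \cite{T}).

\begin{question}\label{q}
Let $(G,o)$ be a unimodular random graph and let $B(o,n)$ be the ball of radius $n$ about its root. Must $\frac1n\log|B(o,n)|$ converge almost surely?
\end{question}

Tim\'ar \cite{T} found a counterexample, and Mester and Tim\'ar \cite{MT} found a non-amenable one. Our main result is that for several large families of non-amenable graphs the answer becomes positive once a set of vertices of arbitrarily small density is left out of the count. For a nonempty subset $A$ of the vertex set $V$, write
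\[
\lgr(A)=\liminf_{n\to\infty}\frac1n\log|A\cap B(o,n)|,\qquad
\ugr(A)=\limsup_{n\to\infty}\frac1n\log|A\cap B(o,n)|.
\]
The other terms are defined after Theorem \ref{t.pinch}.

\begin{theorem}\label{t.main}
Let $(G,o)$ be an ergodic non-amenable unimodular random graph of finite expected degree. Suppose that one of the following holds almost surely:
\begin{itemize}
\item[(a)] $G$ has a non-constant harmonic function of finite Dirichlet energy;
\item[(b)] $G$ has bounded degrees and nontrivial Floyd boundary;
\item[(c)] $G$ has bounded degrees and is Gromov hyperbolic.
\end{itemize}
Then there is a constant $v\in(0,\infty]$ with the following properties.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ there is an invariant set $A$ of density greater than $1-\varepsilon$ such that
\[
\lim_{n\to\infty}\frac1n\log|A\cap B(o,n)|=v\qquad\text{almost surely.}
\]
\item[(ii)] Every random invariant set $A$ satisfies $\lgr(A)\ge v$ almost surely on the event $A\neq\emptyset$.
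\item[(iii)] $v\le\lgr(V)\le\ugr(V)\le 2v$ almost surely.
\item[(iv)] $v$ is the supremum of $h/\ell$ over all symmetric walks with entropy $h>0$ and speed $\ell$.
\end{itemize}
The same holds if balls and speeds are measured in any invariant metric that is at least a positive constant times the graph metric.
\end{theorem}

Condition (a) says that the first $\ell^2$-Betti number is positive \cite{Ga}. It holds for every ergodic non-amenable unimodular planar map of finite expected degree \cite{AHNR}. Bounded degree unimodular graphs with infinitely many ends are non-amenable \cite{AL} and satisfy (b), and so do Cayley graphs of non-elementary relatively hyperbolic groups \cite{Ge}. The last sentence of the theorem covers the intrinsic metric of any random invariant connected spanning subgraph of these graphs, which is the setting of \cite{T}. Two examples at the end of the paper show that non-amenability alone is not enough, that the exceptional set is needed, and that the factor $2$ in (iii) is optimal.

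In negative curvature we can often dispense with the exceptional set, and answer Question \ref{q} as it was asked.

\begin{theorem}\label{t.hyp}
Let $(G,o)$ be a unimodular random Gromov hyperbolic graph with $|B(x,n)|\le Ce^{\omega n}$ for all vertices $x$ and all $n$. Then, almost surely, $\ugr(V)>\omega/2$ implies $\lgr(V)=\ugr(V)$.
\end{theorem}

\begin{theorem}\label{t.pinch}
Let $(M,o)$ be a unimodular random complete simply connected Riemannian manifold with sectional curvatures in $[-4,-1]$. Then $\lim_{r\to\infty}\frac1r\log\operatorname{vol}B(o,r)$ exists almost surely.
\end{theorem}

Our graphs are infinite, connected and locally finite, with graph metric $d_G$. They may carry marks on vertices and on pairs of vertices. A set of vertices, or a function of one or more vertices, is \emph{invariant} if the marked graph determines it measurably and equivariantly, without reference to the root. We call $(G,o)$ \emph{unimodular} if every invariant $f\ge0$ satisfies the mass transport principle
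\[
\E\sum_x f(o,x)=\E\sum_x f(x,o).
\]
For manifolds the sums are replaced by volume integrals \cite{AB}. The \emph{density} of an invariant set $A$ is $\Pb(o\in A)$; a set of density zero is almost surely empty. A \emph{random invariant} object is one that is invariant after further marks have been added in a way that preserves unimodularity. The graph is \emph{ergodic} if all events that do not depend on the position of the root are trivial. Every unimodular law is a mixture of ergodic ones, and if marks are added to an ergodic graph, then almost every ergodic component has the original law when these marks are forgotten. The graph is \emph{non-amenable} if, over all random invariant partitions of $V$ into finite classes, the expected number of edges from $o$ to other classes is bounded away from zero. See \cite{AL} for these notions.

A metric $d$ is \emph{hyperbolic} if for some $\delta$ the products $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ satisfy $(x|y)_z\ge\min\{(x|u)_z,(y|u)_z\}-\delta$ for all $x,y,z,u$. Equivalently,
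\begin{equation}\label{e.four}
d(x,y)+d(z,u)\le\max\{d(x,z)+d(y,u),\,d(x,u)+d(y,z)\}+2\delta .
\end{equation}
The \emph{Floyd metric} with base point $z$ and parameter $\mu\in(0,1)$ is the path metric in which an edge at graph distance $j$ from $z$ has length $\mu^j$. The Floyd boundary is \emph{nontrivial} if, for some $\mu$, completing $V$ in this metric adds at least two points. This does not depend on $z$, and it persists when $\mu$ is increased.

A \emph{symmetric walk} is a Markov chain $(X_k)$ on a nonempty random invariant set $U$, with a random invariant, symmetric, irreducible transition matrix $Q$. We add $U$ and $Q$ to the marks, assume that the result is ergodic, start the chain at $o$, and write $\Pb_U$ and $\E_U$ for conditioning on $o\in U$. Put $H_k=\E_U[-\log Q^k(o,X_k)]$. We require $H_1$ and $\E_U d(o,X_1)$ to be finite. The graph and the path, as seen from $X_k$, form a stationary, reversible and ergodic process (see \cite[Section 4]{AL} and \cite{BC}). By Kingman's theorem the \emph{entropy} and the \emph{speed},
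\[
h=\lim_k\frac{H_k}{k}=\lim_k\frac{-\log Q^k(o,X_k)}{k},\qquad \ell=\lim_k\frac{d(o,X_k)}k\le\E_Ud(o,X_1),
\]
exist almost surely and are constant.

Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH} proved Theorem \ref{t.hyp} for trees of maximal degree $\Delta$, with $\omega=\log(\Delta-1)$. Their proof embeds the tree in a regular tree and uses a cogrowth formula. For general graphs there is no such threshold \cite{MT}. For Bernoulli percolation clusters the existence of growth is due to Hutchcroft \cite{H}. Ab\'ert conjectured that unimodular surfaces of bounded negative curvature always have a growth rate (see \cite{MT}). Universal covers of finite volume manifolds are unimodular, and for these Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{DPPS1,DPPS2} proved Theorem \ref{t.pinch}. They also constructed such covers, not quarter-pinched, whose upper and lower growth rates differ. Their construction, of which Example \ref{x.cusp} is a version, shows that Ab\'ert's conjecture needs a pinching assumption and that $4$ cannot be replaced by a larger number. For Cayley graphs of hyperbolic groups, part (iv) of Theorem \ref{t.main} is a theorem of Gou\"ezel, Math\'eus and Maucourant \cite{GMM}.

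Unlike growth, entropy and speed always exist. We use this by converting information about the upper growth into a random walk, whose entropy and speed then bound the size of the ball from below at every large radius. The entropy estimate is in the spirit of Kaimanovich's strip criterion \cite{Kai}. Convergence along random walks is known for Dirichlet functions \cite{ALP} and for Floyd metrics \cite{Kar}; we need a version that is uniform over walks with very long jumps.

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $d$ be the metric in which balls are measured, rescaled so that $d\ge d_G$, and write $B_G$ for balls of $d_G$. Define
\[
v=\inf\{\ugr(A): A\text{ is an invariant set of positive density}\};
\]
each $\ugr(A)$ is constant by ergodicity. For $x,y\in V$ with $d_G(x,y)=r$, let
\[
w(x,y)=\max\{\lceil d(x,y)\rceil,\,|B_G(x,r)|,\,|B_G(y,r)|\},\qquad \cN_m(x)=\{y:w(x,y)\le m\}.
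\]
The function $w$ is symmetric, $x\in\cN_m(x)\subset B(x,m)$, and $|\cN_m(x)|\le m$. Hence the \emph{thickenings} $\bigcup_{x\in A}\cN_m(x)$ of a nonempty set $A$ have the same upper and lower growth as $A$, and they increase to $V$. The next three lemmas hold for every ergodic unimodular graph.

\begin{lemma}\label{l.v}
Let $\varepsilon>0$.
\begin{itemize}
\item[(1)] Some invariant set $A$ of density greater than $1-\varepsilon$ has $\ugr(A)=v$. Given $s>v$, it can be chosen so that, for some constant $C$,
\begin{equation}\label{e.series}
\sum_{y\in A}e^{-sd(x,y)}\le C\qquad\text{for all }x\in A.
\end{equation}
\item[(2)] Every random invariant set $A$ has $\ugr(A)\ge v$ almost surely on $A\ne\emptyset$. Thus adding marks does not change $v$.
\item[(3)] $\ugr(V)\le2v$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By thickening, choose $A_j$ of density greater than $1-2^{-j}\varepsilon$ with $\ugr(A_j)\le v+1/j$, and let $A=\bigcap_{j\ge1}A_j$. The series in \eqref{e.series} converges for every $x$. Discard those $x$ for which it exceeds a large constant $C$.

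(2) Otherwise there is an $s<v$ such that, with positive probability, $A\neq\emptyset$ and $\ugr(A)<s$. Replace $A$ by the empty set off this event. Let $a$ be the invariant function with $a(o)=\Pb(o\in A\mid(G,o))$, and choose $c>0$ so that $A_0=\{a\ge c\}$ has positive density. For every invariant $f\ge0$, two applications of mass transport give
\begin{align*}
\E\big[f(o)\,|A\cap A_0\cap B(o,n)|\big]&=\E\Big[1_{A\cap A_0}(o)\sum_{x\in B(o,n)}f(x)\Big]\\
&\ge c\,\E\Big[1_{A_0}(o)\sum_{x\in B(o,n)}f(x)\Big]=c\,\E\big[f(o)\,|A_0\cap B(o,n)|\big].
\end{align*}
So, given $(G,o)$, the set $A$ contains at least a fraction $c/2$ of $A_0\cap B(o,n)$ with probability at least $c/2$. With probability at least $c/2$ this happens infinitely often along a sequence of radii that realizes $\ugr(A_0)$. Then $A\ne\emptyset$ and $\ugr(A)\ge v$, a contradiction.

(3) Take $s>v$ and $A$ as in \eqref{e.series}. The set $A\cap B(o,n)$ has diameter at most $2n$, so it has at most $Ce^{2sn}$ points. By mass transport,
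\begin{equation}\label{e.swap}
\E\big[1_A(o)\,|B(o,n)|\big]=\E|A\cap B(o,n)|.
\end{equation}
Markov's inequality and the Borel--Cantelli lemma give $\ugr(V)\le2s$.
\end{proof}

The second lemma is a form of the inequality of Guivarc'h \cite{Gu}.

\begin{lemma}\label{l.guiv}
If a symmetric walk has entropy $h>0$ and speed $\ell$, then $\lgr(A)\ge h/\ell$ for every invariant set $A$ of positive density.
\end{lemma}

\begin{proof}
After thickening, $A\cap U$ has positive density. By the ergodic theorem, the first visit to $A$ after time $k$ occurs at time $k+o(k)$. Fix $h'<h$ and $\ell'>\ell$. Almost surely, for all large $k$ there is a $j\in[k,2k]$ with $X_j\in A\cap B(o,\ell'k)$ and $Q^j(o,X_j)\le e^{-h'k}$. Given the marked graph, the probability that such a $j$ exists therefore tends to $1$. But it is at most $(k+1)e^{-h'k}|A\cap B(o,\ell'k)|$.
\end{proof}

\begin{lemma}\label{l.K}
Let $U$ be an invariant set of positive density, $0<s<v$ and $N\ge1$. There is an invariant symmetric stochastic matrix $K$ on $U$, with zero diagonal, such that $K(x,y)\le e^{-N-sd(x,y)}$.
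\end{lemma}

\begin{proof}
Consider the invariant symmetric nonnegative matrices on $U$ with zero diagonal that satisfy this bound and have row sums at most $1$. Choose $K_1\le K_2\le\cdots$ in this class so that the expected row sum of $K_{i+1}$ at $o$ is within $1/i$ of the supremum over all members that dominate $K_i$. The limit $K$ is maximal in the class, up to null sets.

Fix $\varepsilon>0$, and let $S$ be the set of vertices of $U$ at which $K$ has row sum at most $1-\varepsilon$. Adding $\min\{e^{-N-sd}-K,\,\varepsilon2^{-w}\}$ to $K$ on pairs of distinct points of $S$ gives a member of the class. So $K=e^{-N-sd}$ on these pairs, and $\sum_{y\in S}e^{-sd(x,y)}\le e^N+1$ for $x\in S$. If $S$ had positive density, then $\ugr(S)\le s<v$, which is impossible.
\end{proof}

It suffices to prove that $v>0$ and that, for all $0<s<v$ and $\theta,\eta\in(0,\frac1{10})$, there is a symmetric walk with
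\begin{equation}\label{e.goal}
h\ge1-3\sqrt\eta,\qquad \ell\le 1/s+6\theta .
\end{equation}
Indeed, given a random invariant set $A$, add it to the marks and pass to an ergodic component in which it is nonempty. This changes neither the hypotheses nor $v$, so \eqref{e.goal} and Lemma \ref{l.guiv} give (ii). Parts (i) and (iii) follow from (ii) and Lemma \ref{l.v}. Part (iv) follows from \eqref{e.goal} and from Lemma \ref{l.guiv} applied to the set in (i).

\head{Construction:}
We first find a walk with a spectral gap, by the pruning argument of \cite{BLS}. Choose $\iota>0$ such that, for every random invariant partition into finite classes, the expected number of edges from $o$ to other classes exceeds $4\iota$. Let $U_0$ be the set of vertices of degree at most $D$ all of whose edges have $d$-length at most $D$, where the integer $D$ is so large that $\E[\deg(o);o\notin U_0]\le\iota$. To obtain $U_{i+1}$, perform an independent Bernoulli$(1/2)$ site percolation on $U_i$, and delete every finite cluster $S$ that sends fewer than $\iota|S|$ edges to $U_i\setminus S$. Let $U=\bigcap_iU_i$.

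Every finite $S\subset U$ sends at least $\iota|S|$ edges to $U\setminus S$, since a connected counterexample would eventually have been deleted. Suppose that $U$ were almost surely empty. Then the deleted clusters and the single vertices outside $U_0$ would partition $V$. An edge between two classes either has an endpoint outside $U_0$, or is among the fewer than $\iota|S|$ edges counted when the earlier class $S$ was deleted. By mass transport the expected number of such edges at $o$ would be at most $4\iota$, a contradiction. So we may add $U$ to the marks and pass to an ergodic component in which it is nonempty.

For distinct $x,y\in U$ put $P(x,y)=2^{-w(x,y)}$. Since $|\cN_m(x)|\le m$, these entries have row sums at most $1/2$. Define the diagonal so that $P$ is stochastic. From any vertex, a step has mean length at most $\sum_m m^22^{-m}=6$ and uniformly bounded entropy. Adjacent vertices of $U$ have $P(x,y)\ge2^{-D-1}$, so Cheeger's inequality \cite[Chapter 6]{LP} gives
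\[
\|P\|_{\ell^2(U)}\le1-\gamma
\]
for a constant $\gamma>0$. In particular the $P$-walk has positive entropy, and $v>0$ by Lemma \ref{l.guiv}.

Now let $N\ge4$ be a large integer and take $K$ from Lemma \ref{l.K}. Where $K>0$, put
\[
J(x,y)=-\log K(x,y)\ge N+sd(x,y),\qquad R(x,y)=\frac{K(x,y)}{J(x,y)},
\]
and put $R=0$ elsewhere. Then
\[
\sum_yR(x,y)\le\frac1N,\qquad\sum_yR(x,y)d(x,y)\le\frac1s,\qquad\sum_yR(x,y)J(x,y)=1 .
\]
Our walk moves from $x$ as follows. With probability $\theta$ it takes a $P$-step, with probability $R(x,y)$ it \emph{jumps} to $y$, and otherwise it stays at $x$. Its transition matrix $Q$ is symmetric and irreducible. The mean length of a step from any vertex is at most $L:=1/s+6\theta$, which gives the bound on $\ell$ in \eqref{e.goal}. Also $H_1<\infty$, because $-R\log R\le2K$.

The diagonal entries of $Q$ are at least $1/2$, and $I-Q\ge\theta(I-P)$ as operators on $\ell^2(U)$. Hence $\|Q\|_{\ell^2(U)}\le1-\theta\gamma$. Interpolating with $\ell^\infty$, we get for $p\ge2$
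\begin{equation}\label{e.kappa}
\|Q\|_{\ell^p(U)}\le\kappa:=(1-\theta\gamma)^{2/p}<1 .
\end{equation}
Neither $L$ nor $\kappa$ depends on $N$.

\head{Verification:}
We must show that $h\ge1-3\sqrt\eta$ when $N$ is large. Here is the idea. A jump from $o$ to $y$ with $J(o,y)\approx j$ contributes about $j$ to the entropy, provided that $y$ can almost be recovered from the position of the walk at a much later time. The rates $R$ were chosen so that these contributions add up to $1$, and so that $y$, weighted by them, is distributed like the root. To recover $y$ we attach to each vertex $z$ a pseudometric $\rho_z$, which describes the graph as seen from $z$. With high probability the later position is $\rho_z$-far from $o$ for some $z$ near $y$. Only $O(j)$ of the relevant vertices $z$ have this property, so $y$ lies in a short list. The proof has six steps.

\step{Step 1: the pseudometrics.}
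We define an invariant family $(\rho_z)_{z\in V}$ of pseudometrics on $V$ and a number $p\ge2$ such that
\begin{equation}\label{e.sum}
\sum_{z\in V}\rho_z(x,y)^p\le d(x,y)\qquad\text{for all }x,y\in V.
\end{equation}

In case (a), consider the Hilbert space of square summable antisymmetric functions on oriented edges, and let $\chi^e$ be the unit vector of the oriented edge $e=(e^-,e^+)$. Let $\Pi\neq0$ be the orthogonal projection onto the gradients of harmonic functions of finite energy. Put $b(x,y)=\Pi\sum_e\chi^e$, where $e$ runs along a path from $x$ to $y$. Cycles are orthogonal to gradients, so $b(x,y)$ does not depend on the path. Therefore $b(x,y)+b(y,u)=b(x,u)$ and $\|b(x,y)\|^2\le d_G(x,y)$. So \eqref{e.sum} holds with $p=2$ for
\[
\rho_z(x,y)^2=\frac12\sum_{e:\,e^-=z}\langle b(x,y),\chi^e\rangle^2 .
\]

In cases (b) and (c), the maximal degree $\Delta$ is constant by ergodicity. Let $\rho_z$ be the Floyd metric based at $z$, with a deterministic parameter $\mu$. In case (b) choose $\mu$ so that the boundary is nontrivial. In case (c) the hyperbolicity constant is deterministic, and by \cite[Lemma 4.10]{BHK} we can choose $\mu$ close to $1$ and $c_0>0$ so that
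\begin{equation}\label{e.visual}
\rho_z(x,y)\ge c_0\,\mu^{(x|y)_z}\qquad\text{for all vertices } z\text{ and }x\ne y,
\end{equation}
with Gromov products taken in $d_G$. Let $[x,y]$ be a geodesic of $G$. At most $2j+2$ of its edges are within distance $j$ of $z$. So in both cases
\begin{equation}\label{e.floyd}
\rho_z(x,y)\le\sum_{j\ge r}(2j+2)\mu^j\le C\mu^{2r/3},\qquad r=d_G(z,[x,y]).
\end{equation}
For $x\neq y$, at most $2d_G(x,y)\Delta^r$ vertices are at distance $r$ from $[x,y]$. Take $p\ge2$ with $\mu^{2p/3}\Delta<1$. Then \eqref{e.sum} holds after all $\rho_z$ are multiplied by a small constant.

\step{Step 2: convergence.}
Write $\Pb_x$ and $\E_x$ for the $Q$-walk started at $x\in U$ on a fixed graph. Define
\[
\cE_z=\sum_{x,y\in U}Q(x,y)\rho_z(x,y)^p,\qquad T_z(t)=\sum_{i\ge t}\rho_z(X_i,X_{i+1}).
\]
By mass transport and \eqref{e.sum},
\begin{equation}\label{e.energy}
\E\,\cE_o=\E\Big[1_U(o)\sum_yQ(o,y)\sum_z\rho_z(o,y)^p\Big]\le L .
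\end{equation}
By Jensen's inequality, the function $f_z(x)=\sum_yQ(x,y)\rho_z(x,y)$ has $\|f_z\|_p^p\le\cE_z$. Since $\E_xT_z(t)=\sum_{i\ge t}Q^if_z(x)$, we obtain from \eqref{e.kappa} that
\begin{equation}\label{e.tail}
\Big(\sum_{x\in U}\big(\E_xT_z(t)\big)^p\Big)^{1/p}\le\frac{\kappa^t}{1-\kappa}\,\cE_z^{1/p}.
\end{equation}
In particular the walk is almost surely Cauchy for every $\rho_z$. The same argument applies to the $P$-walk, with other constants.

\step{Step 3: two independent $P$-walks separate.}
Define the limit $\xi$ of the $P$-walk to be the array of numbers $\rho_z(x,\xi):=\lim_k\rho_z(x,X_k)$, where $x,z\in V$. Two trajectories have the same limit if and only if $\rho_z(X_k,X_k')\to0$ for all $z$. Let $\nu_x$ be the law of $\xi$ for the walk started at $x$. We claim that almost surely $\nu_x$ has no atoms.

The function $a(x)=\sum_\xi\nu_x(\{\xi\})^2$ is bounded and invariant, so $\E_U(Pa-a)(o)=0$. As $\nu_x=\sum_yP(x,y)\nu_y$, the number $(Pa-a)(x)$ is the sum over $\xi$ of the variance of $\nu_y(\{\xi\})$, where $y$ has law $P(x,\cdot)$. All entries of $P$ are positive, so $\nu_y(\{\xi\})$ does not depend on $y$. By L\'evy's zero--one law it is $0$ or $1$.

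Suppose that the claim fails. By ergodicity the walk then almost surely has a limit $\xi$ that depends only on the marked graph. By \eqref{e.energy} and \eqref{e.tail} for $P$, with $t=0$,
\begin{equation}\label{e.deg}
\E\sum_{x\in U}\rho_o(x,\xi)^p<\infty .
\end{equation}
We derive a contradiction in each case.

(a) The edgewise limit $\Phi(x)=\lim_kb(X_k,x)$ exists and depends only on the marked graph and $x$. It satisfies $\Phi(y)-\Phi(x)=b(x,y)$ and $\|\Phi(x)\|^2=\sum_z\rho_z(x,\xi)^2$. By \eqref{e.deg} and mass transport this norm is finite for $x\in U$, and hence for all $x$. Let $\Psi_t(x)$ be the nearest point to $\Pi\Phi(x)$ in the ball of radius $t$ about $0$. It lies in the range of $\Pi$, so it is orthogonal to $\sum_{e^-=x}\chi^e$. Since $\Psi_t$ is bounded and $\E\deg(o)<\infty$, mass transport gives
\[
\E\sum_{e^-=o}\langle\Psi_t(e^+)-\Psi_t(o),\chi^e\rangle=-2\,\E\Big\langle\Psi_t(o),\sum_{e^-=o}\chi^e\Big\rangle=0 .
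\]
Projection onto a ball is $1$-Lipschitz, so each summand on the left has absolute value at most $1$. As $t\to\infty$ it tends to $\langle\Pi\chi^e,\chi^e\rangle=\|\Pi\chi^e\|^2$. Dominated convergence gives $\Pi=0$, contrary to (a).

(b) Take a point $\zeta$ of the Floyd boundary with $3c:=\rho_o(\zeta,\xi)>0$. By \eqref{e.deg}, only finitely many $u\in U$ have $\rho_o(u,\xi)\ge c$. There are infinitely many vertices $x$ with $\rho_o(x,\zeta)<c$. For such an $x$, let $u$ be any $d_G$-nearest point of $U$. If $\rho_o(u,\xi)<c$, then $\rho_o(x,u)>c$. By \eqref{e.floyd} the geodesic $[x,u]$ then passes through a vertex of a fixed ball about $o$, and $u$ is a nearest point of $U$ to this vertex too. Thus all these points $u$ lie in one finite set. Let every vertex divide unit mass equally among its nearest points of $U$. Some vertex receives infinite mass, which contradicts the mass transport principle.

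(c) Since $\|P\|<1$ and the degrees are bounded, the $P$-walk has speed $\ell_0>0$ in $d_G$. Its $k$th step has length $o(k)$ almost surely, so $[X_k,X_{k+1}]$ is at distance $\ell_0k+o(k)$ from the root. Summing \eqref{e.floyd} along the walk gives $\rho_o(X_k,\xi)\le\mu^{3\ell_0k/5}$ for all large $k$. As $\xi$ depends only on the marked graph, reversibility shows that $\rho_{X_k}(o,\xi)$ has the same law as $\rho_o(X_k,\xi)$. So their product is at most $\mu^{6\ell_0k/5}$ with probability tending to $1$. On the other hand, $(X_k|u)_o+(o|u)_{X_k}=d_G(o,X_k)$ for every $u$. Taking $u=X_j$ in \eqref{e.visual} and letting $j\to\infty$, we see that the product is at least $c_0^2\mu^{\ell_0k+o(k)}$, a contradiction.

This proves the claim. Hence, for two independent $P$-walks from $o$, there is almost surely a $z$ with $\lim_k\rho_z(X_k,X'_k)>0$.

\step{Step 4: the separation survives the jumps.}
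If jumps are replaced by staying put, our walk becomes a lazy version of the $P$-walk, which does not depend on $N$. By Step 3 we can choose $m$ and $c>0$ with the following property. For all large $t$, with $\Pb_U$-probability greater than $1-\eta$, two independent lazy walks from $o$ satisfy
\begin{equation}\label{e.sep}
\rho_z(X_t,X'_t)>3c\qquad\text{for some }z\in\cN_m(o).
\end{equation}
Now return to $Q$. Put $\Lambda=mL/(\eta\,\Pb(o\in U))$ and
\[
W(y)=\{z\in\cN_m(y):\cE_z\le\Lambda\}.
\]
By \eqref{e.energy} and mass transport, $\E\sum_{z\in\cN_m(o)}\cE_z\le mL$. So $\Pb_U(W(o)\ne\cN_m(o))\le\eta$. By \eqref{e.tail} there is a constant $C_1$, independent of $N$, such that
\begin{equation}\label{e.frozen}
\Pb_x\big(T_z(i)\ge c/2\big)\le C_1\kappa^i\qquad\text{whenever }x\in U,\ i\ge0,\ \cE_z\le\Lambda .
\end{equation}
Fix $t$ large enough for \eqref{e.sep} and such that $2mC_1\kappa^t\le\eta$. Assume from now on that $N\ge2t/\eta$.

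Two independent $Q$-walks can be coupled with the lazy walks so that they agree up to time $t$ with probability at least $1-\eta$. By \eqref{e.frozen}, with probability at least $1-\eta$ both of them have $T_z(t)<c/2$ for all $z\in W(o)$. For independent $Q$-walks $X,X'$ from $y$, define
\[
\pi_k(y)=\Pb_y\big(\rho_z(X_k,X_k')<2c\text{ for all }z\in W(y)\big).
\]
Adding the four error probabilities gives
\begin{equation}\label{e.pi}
\E_U\pi_k(o)\le4\eta\qquad\text{for all }k\ge t.
\end{equation}

\step{Step 5: short lists.}
Fix the graph, the root $o\in U$, and $k\ge t$. For integers $j\ge N$ let $Y_j=\{y:\lceil J(o,y)\rceil=j\}$. Since $K$ is stochastic, $|Y_j|\le e^j$. For $u\in U$ define the list
\[
\cL_j(u)=\{y\in Y_j:\rho_z(o,u)\ge c\text{ for some }z\in W(y)\}.
\]
Condition on the first step being a jump to $y\in Y_j$. Call this jump \emph{recovered} if $y\in\cL_j(X_{k+1})$ and $|\cL_j(X_{k+1})|\le j^2$. We claim that it is recovered with probability at least
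\begin{equation}\label{e.recover}
1-\sqrt{\pi_k(y)}-C_2/N,
\end{equation}
where $C_2$ is a constant independent of $N$ and $k$.

Take two independent continuations from $y$. If $y$ is missing from both lists, then both endpoints are at $\rho_z$-distance less than $c$ from $o$, for all $z\in W(y)$. This has probability at most $\pi_k(y)$. So $y\notin\cL_j(X_{k+1})$ has probability at most $\sqrt{\pi_k(y)}$.

To bound the length of the list, let $Z=\bigcup_{y'\in Y_j}W(y')$, so that $|Z|\le me^j$. Each $z$ lies in at most $m$ of the sets $W(y')$. Thus $|\cL_j(X_{k+1})|$ is at most $m$ times the number of $z\in Z$ with $\rho_z(o,X_{k+1})\ge c$. Put $i=\min\{k,\lceil j/\log(1/\kappa)\rceil\}$. Each such $z$ satisfies
\[
\rho_z(o,X_{i+1})\ge c/2\qquad\text{or}\qquad\rho_z(X_{i+1},X_{k+1})\ge c/2 .
\]
By \eqref{e.sum}, the number of $z$ of the first kind is at most $(2/c)^pd(o,X_{i+1})$, which has expectation at most $(2/c)^p(j/s+Li)$. If $i=k$ there are no $z$ of the second kind. Otherwise, by \eqref{e.frozen}, their expected number is at most $me^jC_1\kappa^i\le mC_1$. So the expected length of the list is at most $C_2j$. By Markov's inequality the length exceeds $j^2$ with probability at most $C_2/j\le C_2/N$. This proves \eqref{e.recover}.

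\step{Step 6: the entropy.}
Let $Y=X_1$ if the first step is a jump, and $Y=*$ otherwise. Given the rooted graph, the law of $Y$ is $q(y)=R(o,y)$ and $q(*)=1-\sum_yR(o,y)\ge3/4$. For $u\in U$ define
\[
q_u(*)=q(*)-\frac2N,\qquad
q_u(y)=q(y)+j^{-4}\,1\{y\in\cL_j(u),\ |\cL_j(u)|\le j^2\}\quad\text{for }y\in Y_j .
\]
Since $\sum_{j\ge N}j^{-2}\le2/N$, the total mass of $q_u$ is at most $1$.

Let $\mathcal I$ denote mutual information given the rooted graph. The variables $Y$ and $X_{k+1}$ are conditionally independent given $X_1$. By stationarity, the data processing inequality and the nonnegativity of relative entropy, in this order,
\[
H_{k+1}-H_k=\E_U\,\mathcal I(X_1;X_{k+1})\ge\E_U\,\mathcal I(Y;X_{k+1})\ge\E_U\log\frac{q_{X_{k+1}}(Y)}{q(Y)} .
\]
The logarithm is at least $\log(1-3/N)$ if $Y=*$, and it is nonnegative otherwise. Let $\epsilon_N=4\log(N+1)/N$, and take $N$ so large that $\epsilon_N<1$. Since $R\le e^{-J}$, for a recovered jump to $y$ the logarithm is at least
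\[
J(o,y)-4\log\big(J(o,y)+1\big)\ge(1-\epsilon_N)J(o,y).
\]
Using $RJ=K$ and \eqref{e.recover}, we obtain
\[
H_{k+1}-H_k\ge\log\Big(1-\frac3N\Big)+(1-\epsilon_N)\Big(1-\frac{C_2}N-\E_U\sum_yK(o,y)\sqrt{\pi_k(y)}\Big).
\]
As $K$ is symmetric and stochastic, mass transport shows that the last expectation equals $\E_U\sqrt{\pi_k(o)}$. By \eqref{e.pi} this is at most $2\sqrt\eta$. So, if $N$ is large enough, $H_{k+1}-H_k\ge1-3\sqrt\eta$ for all $k\ge t$. This proves \eqref{e.goal} and the theorem.
\end{proof}

\begin{remark}
Suppose, in the setting of Theorem \ref{t.main}, that $\E|B(o,n)|<\infty$ and that the ratios $|B(o,n)|/\E|B(o,n)|$ are uniformly integrable. Then $G$ itself has growth rate $v$. Indeed, for $s>v$ take $A$ as in \eqref{e.series}, with density so close to $1$ that $\E|B(o,n)\setminus A|=\E[|B(o,n)|;o\notin A]\le\frac14\E|B(o,n)|$ for all $n$. Then $\frac12\E|B(o,n)|\le\E[|A\cap B(o,n)|;o\in A]\le Ce^{sn}$, and hence $\ugr(V)\le s$.
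\end{remark}

Theorems \ref{t.hyp} and \ref{t.pinch} both follow from the next statement.

\begin{proposition}\label{p.hyp}
Let $(G,o)$ be an ergodic unimodular hyperbolic graph of bounded degree. Let $d$ be an invariant hyperbolic metric on $V$ that is at least a positive constant times $d_G$, and measure balls and diameters in $d$. Suppose that $|S|\le Ce^{\beta\operatorname{diam}S}$ for all $S\subset V$. If $\ugr(V)>\beta$, then $\lgr(V)=\ugr(V)$.
\end{proposition}

\begin{proof}
Define $v$ as before. We first show that
\begin{equation}\label{e.max}
\ugr(V)\le\max\{v,\beta\}.
\end{equation}
Let $s>\max\{v,\beta\}$ and take $A$ as in \eqref{e.series}. By \eqref{e.four}, the set $B(o,n)\cap B(x,n)$ has diameter at most $2n-d(o,x)+2\delta$, and it is empty if $d(o,x)>2n$. So it has at most $C'e^{s(2n-d(o,x))}$ points. By mass transport,
\[
\E\big[|A\cap B(o,n)|^2\big]=\E\Big[1_A(o)\sum_{x\in A}|B(o,n)\cap B(x,n)|\Big]\le C''e^{2sn}.
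\]
Now \eqref{e.swap}, the Cauchy--Schwarz inequality and the Borel--Cantelli lemma give $\ugr(V)\le s$. This proves \eqref{e.max}.

Since $\ugr(V)>\beta$, we have $\ugr(V)=v>\beta$. By Theorem \ref{t.main}(iii), it remains to show that $G$ is non-amenable. Fix $s\in(\beta,v)$ and put $f(y)=e^{-\beta d(o,y)}$. Given $x$, group the vertices $y$ according to $n=\lfloor d(x,y)\rfloor$ and $i=\lfloor(y|o)_x\rfloor\le n$. By hyperbolicity a group has diameter at most $2(n+1-i+\delta)$. Its members satisfy $d(o,y)-d(o,x)\ge n-2i-2$. Therefore
\[
\sum_ye^{-sd(x,y)}\frac{f(y)}{f(x)}\le C'\sum_{n\ge0}\sum_{i=0}^ne^{-sn}e^{2\beta(n-i)}e^{-\beta(n-2i)}=C'\sum_{n\ge0}(n+1)e^{-(s-\beta)n}<\infty .
\]
By Schur's test, the matrix $e^{-sd(x,y)}$ has norm on $\ell^2(V)$ bounded by a constant. So Lemma \ref{l.K}, with $U=V$ and $N$ large, gives an invariant symmetric stochastic matrix $K$ with $\|K\|\le1/2$.

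Choose $r$ with $\E\sum_{y\in B_G(o,r)}K(o,y)\ge3/4$. Consider any random invariant partition into finite classes, and let $S$ be the class of $o$. By mass transport,
\[
\E\sum_{y\in S}K(o,y)=\E\frac{\langle1_S,K1_S\rangle}{|S|}\le\frac12 .
\]
Thus, with probability at least $1/4$, some vertex of $B_G(o,r)$ has an edge to another class. By mass transport again, $o$ itself has such an edge with probability at least $1/(4\Delta^{r+1})$, where $\Delta$ is the maximal degree. This bound does not depend on the partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hyp}]
We may assume that $G$ is ergodic and has no loops or multiple edges, so its degrees are bounded. Let $S$ be a finite set, let $x,y\in S$ realize its diameter, and let $z$ be a vertex within $1/2$ of the midpoint of $[x,y]$. By \eqref{e.four},
\[
S\subset B\big(z,\tfrac12\operatorname{diam}S+2\delta+1\big).
\]
So Proposition \ref{p.hyp} applies with $d=d_G$ and $\beta=\omega/2$.
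\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pinch}]
We pass to a random net in the usual way. Take a sequence of independent Poisson processes of unit intensity on $M$. In round $i$, keep those points of the $i$th process that are at distance more than $1$ from its other points and from all points kept earlier. The set $V$ of kept points is $1$-separated, and almost surely every point of $M$ is within distance $2$ of it. The volumes of its Voronoi cells lie between two positive constants, and the boundaries of the cells have volume zero. Root $V$ at the point whose cell contains $o$, and bias the law by the reciprocal of the volume of that cell. A transport on $V$ defines one on $M$, by spreading the mass uniformly over pairs of cells. So $V$, marked with the Riemannian distance $d$, is unimodular.

For $\lambda\ge5$, join points of $V$ at distance at most $\lambda$. The resulting graph $G_\lambda$ has bounded degrees and
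\begin{equation}\label{e.net}
\frac d\lambda\le d_{G_\lambda}\le\frac d{\lambda-4}+1 .
\end{equation}
As $M$ is hyperbolic, so are $d$ and $G_\lambda$. The upper and lower growth rates of $V$ in the metric $d$ are those of the volume of $M$.

Let $\beta=\dim M-1$. The comparison theorems of G\"unther and Bishop give
\[
C^{-1}e^{\beta r}\le\operatorname{vol}B(x,r)\le Ce^{2\beta r}\qquad(x\in M,\ r\ge1).
\]
By the upper bound and the midpoint argument of the previous proof, $|S|\le C'e^{\beta\operatorname{diam}S}$ for $S\subset V$. Pass to an ergodic component. If $\ugr(V)>\beta$, apply Proposition \ref{p.hyp} to $G_5$ and $d$. Otherwise the lower bound gives $\ugr(V)\le\beta\le\lgr(V)$.
\end{proof}

We finish with the two examples. The first uses a product with a tree, as in \cite{MT}.

\begin{example}
Let $T$ be the one-ended tree whose leaves form level $0$ and in which each vertex of level $i\ge1$ has $b_i\in\{2,9\}$ children. It is unimodular if the root is at level $i$ with probability proportional to $1/(b_1\cdots b_i)$. Let the sequence $(b_i)$ consist of alternating blocks of $2$'s and $9$'s, where the total length of the earlier blocks is negligible compared with the length of the current one. The Cartesian product of $T$ with the $3$-regular tree $T_3$ is ergodic, unimodular and non-amenable.

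Every nonempty invariant set contains the product of a level of $T$ with $T_3$. A fixed level has on the order of $b_1\cdots b_n$ vertices within distance $2n$ of the root of $T$, so the set has upper growth at least $\log3$. If $n$ is at the end of a block of $2$'s, then the spheres of radius $k\le n$ in $T$ have at most $2^ke^{o(n)}$ vertices. So the whole product has lower growth at most $\log2$. Hence no nonempty invariant set has a growth rate, and Theorem \ref{t.main} fails without (a)--(c).
\end{example}

The second example follows the cusp construction of \cite{DPPS1,DPPS2}. We include a proof in order to have the constants.

\begin{example}\label{x.cusp}
Let $b>2$ and $\tau>1/(b-2)$, and put
\[
\alpha=\frac{b\tau}{2\tau+1},\qquad\sigma_0=\frac{b\tau+1}{2\tau+2},
\]
so that $1<\sigma_0<\alpha$. For every $\varepsilon\in(0,1)$ and $s\in(\sigma_0,\alpha)$ there is a unimodular random complete simply connected surface, with curvature in $[-b^2-\varepsilon,-1+\varepsilon]$, whose volume has upper growth at least $\alpha$ and lower growth at most $s$.

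Taking $b$ close to $2$ and rescaling shows that Theorem \ref{t.pinch} fails if $4$ is replaced by any larger number. Taking $\tau$ small and $b\tau$ large makes $\alpha/\sigma_0$ arbitrarily close to $2$. The nets $G_\lambda$ of the surface are hyperbolic, and they are non-amenable because they inherit its linear isoperimetric inequality \cite{Kan}. By \eqref{e.net}, for large $\lambda$ the ratio of their upper and lower growth rates is also close to $2$. So the exceptional set in Theorem \ref{t.main} is needed, and the factor $2$ cannot be lowered.

\head{Construction:}
Take a hyperbolic once-punctured torus. Its cusp is $[0,\infty)\times\mathbb R/\mathbb Z$ with the metric $dt^2+e^{-2t}d\vartheta^2$. Replace this by $dt^2+e^{-2F(t)}d\vartheta^2$, which has curvature $F''-(F')^2$. Here $F$ is smooth, $F(0)=0$, $1\le F'\le b$ and $|F''|\le\varepsilon$. We take $F'=b$ on intervals $[t_i,(1+\tau)t_i]$, and $F'=1$ outside the $a$-neighborhoods of these intervals, where $a$ depends only on $b$ and $\varepsilon$. Fix $\sigma\in(\sigma_0,s)$. If $t_1$ and the ratios $t_{i+1}/t_i$ are large, then $F(t)\le2\sigma t$ for all $t$.

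Let $M$ be the universal cover. The quotient has finite area, so rooting $M$ at a lift of a uniform point makes it unimodular \cite{AB}. Define $M_i$ in the same way, using only the first $i$ intervals. Let $\Gamma$ be the deck group, let $\cH=[0,\infty)\times\mathbb R$ be a horoball that covers the cusp, and let $q=(0,0)\in\cH$. Growth rates do not depend on the center, so we compute them at $q$.

\head{Verification:}
From $q$, go to depth $(1+\tau)t_i$, move horizontally by at most $1$, and return to a depth in $[t_i,t_i+1]$. These paths have length at most $(1+2\tau)t_i+1$. Their endpoints cover an area of at least $e^{F((1+\tau)t_i)-F(t_i+1)}=e^{b\tau t_i-b}$. So the upper growth is at least $\alpha$.

For the lower growth, we show that if $t_1$ is large enough, then for every $i$
\begin{equation}\label{e.int}
\int_{M_i}e^{-sd(q,x)}\,dx<\infty .
\end{equation}
Given this, there is an $r_i\ge i$ such that $B(q,r_i)$ has area at most $e^{sr_i}$ in $M_i$. We choose $t_{i+1}>r_i+a$. Then this ball is the same in $M$, so the lower growth of $M$ is at most $s$.

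Let $D(n)$ be the distance within $\cH\subset M_i$ from $q$ to $(0,n)$, for $n\in\mathbb Z$. A path of length $r$ between these points stays at depth at most $r/2$, so $|n|\le D(n)e^{\sigma D(n)}$. Hence $\Sigma_1=\sum_{n:D(n)\ge t_1}e^{-sD(n)}$ tends to $0$ as $t_1\to\infty$, uniformly in $i$ and in the other $t_j$. Let $d_0$ be the original hyperbolic metric. Since $s>1$, the sum $\Sigma_0=\sum_{g\in\Gamma}e^{-sd_0(q,gq)}$ is finite.

Cut the geodesic from $q$ to $gq$ at both ends of each excursion into a horoball that reaches depth $t_1-a$. Suppose that there are $k$ such excursions. Each has length at least $2(t_1-a)$, and along the other pieces the metric is the original one. Move each cut point along its horocycle, by at most $1$, to a point of $\Gamma q$. With $u$ the unit translation of $\cH$, this gives a factorization $g=g_0u^{n_1}g_1\cdots u^{n_k}g_k$ in which $D(n_j)\ge t_1$ and
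\[
d(q,gq)\ge\sum_{j=0}^kd_0(q,g_jq)+\sum_{j=1}^kD(n_j)-4k .
\]
Therefore $\sum_ge^{-sd(q,gq)}\le\sum_k\Sigma_0^{k+1}(e^{4s}\Sigma_1)^k$, which is finite if $t_1$ is large.

The complement of the horoballs lies within bounded distance of $\Gamma q$, so its contribution to \eqref{e.int} is finite. A geodesic from $q$ to a point of a horoball enters that horoball for the last time within distance $1$ of a point of $\Gamma q$ on its boundary. So the horoballs contribute at most
\[
e^{2s}\sum_{g\in\Gamma}e^{-sd(q,gq)}\int_{\cH}e^{-sd_{\cH}(q,x)}\,dx,
\]
where $d_{\cH}$ is the distance within $\cH$. In $M_i$ we have $F(t)\le t+C_i$ for some constant $C_i$. Points with $d_{\cH}(q,x)\le r$ thus have $|\vartheta|\le re^{r+C_i}$, and they cover an area of at most $2re^{r+C_i}$. As $s>1$, the last integral is finite, and \eqref{e.int} follows.
\end{example}

\end{document}
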